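\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

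\title[Chow Stability of Curves in Grassmannians]{Linear Stability and Chow Stability of Curves in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to arbitrary rank Mumford's theorem that linearly stable curves are Chow stable. If a semistable bundle $E$ on a smooth curve is generated by a space of sections $V$, and $(E,V)$ is linearly semistable, then both the induced curve in the Grassmannian and the induced scroll in projective space are Chow semistable. We also prove the stable version, and show that linear stability alone does not suffice in any rank greater than one. As an application, we make the theorem of Gieseker--Morrison and Schmitt effective: as soon as the slope of $E$ exceeds $2g$, its (semi)stability is equivalent to the Chow and to the Hilbert (semi)stability of its Grassmannian model. This bound is sharp, and it depends neither on the rank nor on the characteristic.
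\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$. Let $E$ be a vector bundle on $C$ of rank $n$ and degree $d>0$, generated by a subspace $V\subseteq H^0(E)$ of dimension $v=n+m$. The pair $(E,V)$ defines morphisms
$$\phi\colon C\longrightarrow \Gr(V,n)\subseteq \PP(\wedge^nV),\qquad \psi\colon \PP(E)\longrightarrow \PP(V),$$
and therefore two cycles of degree $d$, a curve and a scroll:
$$\Gamma_{E,V}:=\phi_*[C],\qquad \Sigma_{E,V}:=\psi_*[\PP(E)].$$
In order to construct moduli of pairs $(C,E)$ from these models, one has to know when their Chow points are (semi)stable under $\SL(V)$.

For $n=1$ the two cycles coincide, and the basic criterion is due to Mumford \cite[Theorem 4.12]{Mum}: a linearly (semi)stable curve is Chow (semi)stable. It gives the Chow stability of smooth curves of positive genus embedded by complete linear systems of degree at least $2g+1$, on which his construction of $\overline{\mathcal M}_g$ rests.

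Castorena, Hitching and Luna \cite{CHL} extended linear stability to higher rank. In their terminology, $(E,V)$ is linearly semistable if every generated subsystem $(F,W)$ of positive degree satisfies
$$\frac{\deg F}{\dim W-\rk F}\ \geq\ \frac{d}{m}.$$
This notion has been studied in connection with kernel bundles and Butler's conjecture \cite{CHL}, with projections of the scroll \cite{CH}, and with Clifford indices \cite{BO}. To our knowledge, it has remained open whether it fulfils the purpose for which Mumford introduced it, that is, whether it implies Chow stability. Our first result settles this question.

\begin{theorem}\label{introA} (Theorem \ref{main}, Example \ref{ex3})
Suppose that $E$ is semistable.

(i) If $(E,V)$ is linearly semistable, then $\Gamma_{E,V}$ and $\Sigma_{E,V}$ are Chow semistable.

(ii) Suppose that $(E,V)$ is linearly stable, and that either $m>n$, or $E$ is stable of rank $n\geq 2$. Then $\Gamma_{E,V}$ is Chow stable, and so is $\Sigma_{E,V}$ if $m\geq 2$.

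The hypothesis on $E$ cannot be dropped: in every rank $n\geq 2$ there is a linearly stable $(E,V)$ for which $\Gamma_{E,V}$ is Chow unstable.
\end{theorem}

For $n=1$ this is Mumford's theorem. He bounds a multiplicity by the area of a Newton polygon, whereas we use an identity. On the surface attached to a one-parameter subgroup, both Chow weights are non-negative combinations of the discriminants of two bundles, which extend $E$ and the kernel $M$ of $V\otimes\cO_C\to E$. The use of the discriminant of such a kernel on a fibred surface goes back to Moriwaki \cite{Mor}, who derived its non-negativity from semistability. Here $M$ need not be semistable. The point is that, on this particular surface, only the subbundles $M\cap (W\otimes\cO_C)$ matter, and these are exactly the ones controlled by linear stability.

The same identity gives a criterion with no hypothesis on $E$, together with a converse. For $W\subseteq V$, let $E_W\subseteq E$ be the subsheaf generated by $W$, let $\delta(W)$ be the length of the torsion of $E/E_W$, and set
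$$\theta(W):=d\Big(\rk E_W-\frac{n}{v}\dim W\Big).$$

\begin{theorem}\label{introB} (Theorem \ref{numerical})
If $\delta(W)\leq(\frac1n+\frac1m)\,\theta(W)$ for all $W\subseteq V$, then $\Gamma_{E,V}$ is Chow semistable. Conversely, if $\Gamma_{E,V}$ is Chow semistable, then $\delta(W)\leq 2\,\theta(W)$ for all $W\subseteq V$.
\end{theorem}

The case $V=H^0(E)$, in which we write $\Gamma_E$, has a long history. Gieseker and Morrison \cite{GM} proved that a rank two bundle of sufficiently large degree is (semi)stable if and only if its curve in the Grassmannian is Hilbert (semi)stable. Schmitt \cite{Sch} extended this to all ranks. For scrolls, asymptotic results of the same kind are due to Morrison \cite{Morr} in rank two and to Seyyedali \cite{Sey} in general. We show that in the theorem of Gieseker--Morrison and Schmitt the degree bound can be taken to be the one known for line bundles.

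\begin{theorem}\label{introC} (Theorem \ref{complete}, Theorem \ref{hilbert})
Let $g\geq1$, and let $E$ be globally generated with $\mu(E)\geq 2g$.

(i) $\Gamma_E$ is Chow semistable if and only if $E$ is semistable.

(ii) If $\mu(E)>2g$, then $\Gamma_E$ is Chow stable (respectively, polystable) if and only if $E$ is stable (respectively, polystable).

(iii) If $\mu(E)>2g$ and $\phi$ is an embedding, then for all large $\ell$ the $\ell$-th Hilbert point of $\phi(C)$ is (semi)stable if and only if $E$ is (semi)stable.
\end{theorem}

Examples \ref{ex1} and \ref{ex2} show that (ii) fails for $\mu(E)=2g$, and that (i) fails in every rank for $\mu(E)=2g-1$.

\medskip
\noindent\textit{Notations:} We work over an algebraically closed field $\Bbbk$ of any characteristic. Projective bundles and Grassmannians parametrize quotients. We put $\mu:=d/n$ and $\lambda:=d/m$.

\section{Preliminaries}

\subsection{Linear Stability}
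For $W\subseteq V$, let $\overline E_W$ be the saturation of $E_W$ in $E$, and define
$$\sigma(W):=\mu\rk E_W-\deg \overline E_W,\qquad \tau(W):=\deg E_W-\lambda\,(\dim W-\rk E_W).$$
If $E$ is semistable, then $\sigma(W)\geq0$ for all $W$. If $\deg E_W=0$, then $E_W$ is trivial, so $\dim W=\rk E_W$ and $\tau(W)=0$. The definition of \cite{CHL} can therefore be stated as follows.

\begin{definition}
The system $(E,V)$ is \emph{linearly semistable} if $\tau(W)\geq0$ for all $W\subseteq V$. It is \emph{linearly stable} if moreover $\tau(W)>0$ whenever $W\neq V$ and $\deg E_W>0$.
\end{definition}

Since $\delta(W)=\deg\overline E_W-\deg E_W$, we have
\begin{equation}\label{sum}
\sigma(W)+\tau(W)=\Big(\frac1n+\frac1m\Big)\theta(W)-\delta(W).
\end{equation}

\subsection{Weighted Flags and Chow Stability}
Let $U$ be $V$ or $\wedge^nV$, and let $Y$ be an effective $q$-cycle in $\PP(U)$. We call $Y$ \emph{Chow semistable} if the closure of the $\SL(V)$-orbit of its Chow form does not contain $0$. It is \emph{Chow polystable} if this orbit is closed, and \emph{Chow stable} if in addition the stabilizer is finite.

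A \emph{weighted flag} consists of a basis $s_1,\dots,s_v$ of $V$ and integers $b_1\geq\dots\geq b_v$, not all zero, with $\sum b_i=0$. Put $V_i:=\langle s_1,\dots,s_i\rangle$. The \emph{steps} of the flag are the spaces $V_i$ with $1\le i<v$ and $b_i>b_{i+1}$. On $\PP^1$, with affine coordinate $t$, consider the bundle
$$\cV:=\bigoplus_i\cO_{\PP^1}(b_i\cdot[0])\,s_i\ \subset\ V\otimes\Bbbk(t).$$
It equals $V\otimes\cO$ away from $0$, and the elements $t^{-b_i}s_i$ form a frame over $\mathbb A^1$. Note that $\cV$ depends only on the weights and on the steps.

Let $\cU$ be $\cV$ or $\wedge^n\cV$, according to $U$, and let $\cY\subset\PP(\cU)$ be the closure of $Y\times(\PP^1\setminus\{0\})$. Its fibre $\cY_0$ is the limit of $Y$ under the one-parameter subgroup given by the flag. We set
$$\wt(Y):=\big(\cO_{\PP(\cU)}(1)^{q+1}\cdot\cY\big).$$

\begin{proposition}\label{HM}
The cycle $Y$ is Chow semistable (respectively, stable) if and only if $\wt(Y)\geq0$ (respectively, $>0$) for all weighted flags. A Chow semistable cycle is polystable if and only if $\cY_0$ is an $\SL(V)$-translate of $Y$ whenever $\wt(Y)=0$.
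\end{proposition}

This is the usual intersection-theoretic form of the Hilbert--Mumford criterion; compare \cite{Wan}. We recall the translation, for $Y$ a variety. Choose a basis $x_j$ of $U$ and integers $\rho_j\geq0$, and let $\cI$ be the ideal sheaf on $Y\times\mathbb A^1$ generated by the $t^{\rho_j}x_j$. By \cite[Theorem 2.9]{Mum}, the Hilbert--Mumford index of the Chow form is
\begin{equation}\label{mumford}
\frac{(q+1)\deg Y}{\dim U}\sum_j\rho_j-e(\cI).
\end{equation}
Here $e(\cI)=-(\cO_Y(1)-G)^{q+1}$, where $G$ is the exceptional divisor of the blow-up of $Y\times\PP^1$ along $\cI$. If $\cI$ has finite colength, this is the sum of its local multiplicities. Now let the $x_j$ be eigenvectors with weights $a_j$, and take $\rho_j=a-a_j$ with $a=\max a_j$. Then $\cO_{\PP(\cU)}(1)$ pulls back to $\cO_Y(1)-G$ plus $a$ fibres, so \eqref{mumford} equals $\wt(Y)$. The statement on polystability holds because the closed orbit in an orbit closure is reached by a one-parameter subgroup \cite{Kem}.

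\subsection{Clifford's Theorem}
A semistable bundle $G$ on $C$ satisfies
\begin{equation}\label{clifford}
h^0(G)-\rk G\leq\tfrac12\deg G\qquad\text{if } 0\leq\mu(G)\leq2g.
\end{equation}
For $\mu(G)\leq 2g-2$ this is \cite[Theorem 2.1]{BGN}, whose proof, due to Xiao, does not use the characteristic. In the remaining range it follows from Riemann--Roch.

\section{A Formula for the Chow Weight}

Fix a weighted flag. We write $E_i:=E_{V_i}$ and $r_i:=\rk E_i$, and we let $M_i$ be the kernel of $V_i\otimes\cO_C\to E_i$. Thus $M_i$ is a subbundle of $M=M_v$, of rank $i-r_i$ and degree $-\deg E_i$. Put
$$J:=\{i: r_i>r_{i-1}\},\qquad I:=\{1,\dots,v\}\setminus J.$$
Then $|J|=n$, $|I|=m$ and $1\in J$. We have line bundles
$$L_j:=\overline E_j/\overline E_{j-1}\quad(j\in J),\qquad L_i:=M_i/M_{i-1}\quad(i\in I),$$
whose degrees we denote by $d_1,\dots,d_v$.

The $M_i$, followed by the preimages of the $\overline E_j$, form a complete flag of subbundles of $V\otimes\cO_C$. This defines a rational map from $C\times\PP^1$ to the flag bundle of $\cV$, regular outside $C\times\{0\}$. Resolve it by a sequence of point blow-ups $\pi\colon X\to C\times\PP^1$, and let $p\colon X\to C$ and $f\colon X\to\PP^1$ be the projections. We obtain an exact sequence of vector bundles
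\begin{equation}\label{seq}
0\longrightarrow\cM\longrightarrow f^*\cV\longrightarrow\cE\longrightarrow0.
\end{equation}
The bundles $\cM$ and $\cE$ are filtered by subbundles, with line bundle quotients $\cL_i$ $(i\in I)$ and $\cL_j$ $(j\in J)$ respectively.

Let $\xi$ and $\eta$ be the numerical classes of the fibres of $p$ and $f$. Then $\xi^2=\eta^2=0$ and $\xi\cdot\eta=1$. Both classes are orthogonal to the $\pi$-exceptional divisors, on which the intersection form is negative definite.

\begin{lemma}\label{classes}
There are $\pi$-exceptional divisors $Z_1,\dots,Z_v$ such that
$$\cL_i\equiv d_i\,\xi+b_i\,\eta+Z_i .$$
\end{lemma}

\begin{proof}
Away from $f^{-1}(0)$ we have $\cL_i=p^*L_i$. Let $C^\circ\subseteq C$ be the open set on which the $s_j$, $j\in J$, form a frame of $E$. For $i\in I$ there is a relation $s_i=\sum_{j\in J,\,j<i}a_{ij}s_j$ in $E$, with $a_{ij}\in\cO(C^\circ)$. Put $e_i:=t^{-b_i}s_i$ for all $i$, and for $i\in I$ put
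$$u_i:=t^{-b_i}\Big(s_i-\sum_{j\in J,\,j<i}a_{ij}s_j\Big)=e_i-\sum_{j\in J,\,j<i}a_{ij}\,t^{\,b_j-b_i}e_j .$$
The exponents $b_j-b_i$ are non-negative. Hence the $u_i$ $(i\in I)$, followed by the $e_j$ $(j\in J)$, form a frame of the pullback of $\cV$ to $C^\circ\times\mathbb A^1$, and this frame is adapted to the flag. So over $C^\circ\times\mathbb A^1$ each $\cL_i$ is generated by $t^{-b_i}$ times a generator of $L_i$. It follows that $\cL_i$ and $p^*L_i\otimes f^*\cO(b_i)$ agree outside the preimage of finitely many points of $C\times\PP^1$.
\end{proof}

Set $H:=c_1(\cE)$, $b_J:=\sum_{j\in J}b_j$ and $Z:=\sum_{j\in J}Z_j$. Since $\deg\cV=0$, we have
$$H\equiv\sum_{j\in J}\cL_j\equiv-\sum_{i\in I}\cL_i\equiv d\,\xi+b_J\,\eta+Z .$$
The quotient $\cE$ defines morphisms $X\to\PP(\wedge^n\cV)$ and $\PP(\cE)\to\PP(\cV)$. By the projection formula,
\begin{equation}\label{weights}
\wt(\Gamma_{E,V})=H^2=2d\,b_J+Z^2,\qquad \wt(\Sigma_{E,V})=H^2-c_2(\cE).
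\end{equation}
Summation by parts gives
\begin{equation}\label{bJ}
d\,b_J=\sum_{i=1}^{v-1}(b_i-b_{i+1})\,\theta(V_i).
\end{equation}
The term $Z^2$ in \eqref{weights} is non-positive, so it works against stability. The following proposition replaces it by terms of the opposite sign.

\begin{proposition}\label{formula}
We have
$$\wt(\Gamma_{E,V})=\frac{nm}{v}(A+B),\qquad \wt(\Sigma_{E,V})=\frac{n(m-1)A+m(n+1)B}{2v},$$
where
\begin{align}
A&=2\sum_{i=1}^{v-1}(b_i-b_{i+1})\,\sigma(V_i)-\sum_{j\in J}\Big(Z_j-\frac Zn\Big)^2,\label{A}\\
B&=2\sum_{i=1}^{v-1}(b_i-b_{i+1})\,\tau(V_i)-\sum_{i\in I}\Big(Z_i+\frac Zm\Big)^2.\label{B}
\end{align}
\end{proposition}

\begin{proof}
Define
\begin{align*}
A&:=-\sum_{j\in J}\Big(\cL_j-\frac Hn\Big)^2=\frac{H^2}{n}-\sum_{j\in J}\cL_j^2,\\
B&:=-\sum_{i\in I}\Big(\cL_i+\frac Hm\Big)^2=\frac{H^2}{m}-\sum_{i\in I}\cL_i^2 .
\end{align*}
Up to the factors $n$ and $m$, these are the discriminants of $\cE$ and $\cM$. Since $f^*\cV$ comes from a curve, \eqref{seq} gives $\sum_{i=1}^v\cL_i^2=2\,\mathrm{ch}_2(f^*\cV)=0$. Therefore $A+B=(\frac1n+\frac1m)H^2$, which is the first formula. The second follows from it and from
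$$H^2-c_2(\cE)=\frac12\Big(H^2+\sum_{j\in J}\cL_j^2\Big)=\frac12\Big(\frac{n+1}{n}H^2-A\Big).$$

It remains to compute $A$ and $B$. We have $\sum_{j\in J}(\mu-d_j)=0$ and $\sum_{i\in I}(-d_i-\lambda)=0$. So Lemma \ref{classes} yields
\begin{align*}
A&=2\sum_{j\in J}(\mu-d_j)\,b_j-\sum_{j\in J}\Big(Z_j-\frac Zn\Big)^2,\\
B&=2\sum_{i\in I}(-d_i-\lambda)\,b_i-\sum_{i\in I}\Big(Z_i+\frac Zm\Big)^2 .
\end{align*}
The partial sums of the coefficients are
$$\sum_{j\in J,\,j\leq h}(\mu-d_j)=\sigma(V_h),\qquad \sum_{i\in I,\,i\leq h}(-d_i-\lambda)=-\deg M_h-\lambda(h-r_h)=\tau(V_h).$$
Summation by parts now gives \eqref{A} and \eqref{B}.
\end{proof}

The next lemma will be used to study flags of weight zero.

\begin{lemma}\label{positivity}
(i) The classes $H-nb_v\,\eta$ and $H+mb_1\,\eta$ are nef.

(ii) The class $d_1\xi+Z_1$ is represented by an effective divisor.

(iii) If $V_{v-1}$ generates $E$, then $v\in I$ and $Z\cdot Z_v\leq0$.
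\end{lemma}

\begin{proof}
(i) The bundles $\cV(-b_v)$ and $\cV^*(b_1)$ are globally generated. Hence so are $\cE\otimes f^*\cO(-b_v)$ and $\cM^*\otimes f^*\cO(b_1)$, and the two classes are their determinants.

(ii) The summand $f^*\cO(b_1)$ of $f^*\cV$ spanned by $s_1$ maps non-trivially to the subbundle $\cL_1\subseteq\cE$.

(iii) Here $r_{v-1}=n$ and $\deg M_{v-1}=\deg M$, so $v\in I$ and $d_v=0$. The projection of $\cM$ to the last summand $f^*\cO(b_v)$ factors through a non-zero map $\cL_v\to f^*\cO(b_v)$. Thus the class $-Z_v$ is represented by an effective divisor. Intersecting it with either class in (i) gives the claim.
\end{proof}

\section{From Linear Stability to Chow Stability}

\begin{theorem}\label{main}
Let $E$ be semistable.

(i) If $(E,V)$ is linearly semistable, then $\Gamma_{E,V}$ and $\Sigma_{E,V}$ are Chow semistable.

(ii) Suppose that $(E,V)$ is linearly stable, and that either $m>n$, or $E$ is stable with $n\geq2$. Then $\Gamma_{E,V}$ is Chow stable. If $m\geq2$, then $\Sigma_{E,V}$ is Chow stable as well.
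\end{theorem}

\begin{proof}
(i) All the numbers $\sigma(V_i)$ and $\tau(V_i)$ are non-negative, and exceptional classes have non-positive square. Hence $A\geq0$ and $B\geq0$, and we conclude by Propositions \ref{HM} and \ref{formula}.

For later use we record that, under the hypotheses of (i), the equality $\wt(\Gamma_{E,V})=0$ implies
\begin{equation}\label{zero}
\begin{gathered}
\sigma(W)=\tau(W)=0\quad\text{for every step } W,\\
Z_j=\frac Zn\quad(j\in J),\qquad Z_i=-\frac Zm\quad(i\in I),\qquad Z^2=-2d\,b_J .
\end{gathered}
\end{equation}

(ii) If $m\geq2$ and $\wt(\Sigma_{E,V})=0$, then $A=B=0$, so $\wt(\Gamma_{E,V})=0$. It is therefore enough to derive a contradiction from \eqref{zero}.

By linear stability, every step $V_h$ has $\deg E_h=0$, so $r_h=h$ and $\{1,\dots,h\}\subseteq J$. Applying this to the largest step, we find $b_i=b_v$ for all $i\in I$. Hence
$$b_J=-m\,b_v>0 .$$
Let $c$ be one of the positive numbers $-nb_v$ and $mb_1$. By Lemma \ref{positivity} and \eqref{zero},
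$$0\leq(H+c\,\eta)\cdot\Big(d_1\xi+\frac Zn\Big)=d_1(b_J+c)-2\mu\,b_J .$$
Now $d_1$ is the degree of a line subbundle of $E$, so $d_1\leq\mu$. It follows that $c\geq b_J$, with strict inequality if $E$ is stable and $n\geq2$.

The choice $c=-nb_v$ gives $n\geq m$, which settles the case $m>n$. Suppose that $E$ is stable and $n\geq 2$. Then $\sigma(V_h)=0$ forces $r_h=n$, so $V_n$ is the only step and $b_J=nb_1$. The choice $c=mb_1$ gives $m>n$, contradicting $n\geq m$.
\end{proof}

\begin{theorem}\label{numerical}
(i) If $\delta(W)\leq(\frac1n+\frac1m)\,\theta(W)$ for all $W\subseteq V$, then $\Gamma_{E,V}$ is Chow semistable.

(ii) If $\Gamma_{E,V}$ is Chow semistable, then $\delta(W)\leq2\,\theta(W)$ for all $W\subseteq V$. If it is Chow stable, the inequality is strict for $0\neq W\neq V$.
\end{theorem}

\begin{proof}
(i) By \eqref{sum} we have $\sigma+\tau\geq0$. Hence $A+B\geq0$ in Proposition \ref{formula}.

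(ii) Both sides vanish for $W=0$ and for $W=V$. Otherwise put $w:=\dim W$ and $r:=\rk E_W$, and take the flag with single step $W$ and weights $v-w$ and $-w$. By \eqref{weights} and \eqref{bJ}, its weight is $2v\,\theta(W)+Z^2$. So it suffices to prove that $Z^2\leq-v\,\delta(W)$.

Let $z$ be a local parameter at $x\in C$. Choose a local frame $\epsilon_1,\dots,\epsilon_n$ of $E$ such that $E_W$ is generated by $z^{a_1}\epsilon_1,\dots,z^{a_r}\epsilon_r$. Since $\cE$ is generated by $f^*\cV$, over a neighbourhood of $(x,0)$ we have
$$t^{b_1}\cE=\bigoplus_{i\leq r}(z^{a_i},t^v)\cO_X\,\epsilon_i\ \oplus\ \bigoplus_{i>r}t^v\cO_X\,\epsilon_i .$$
As $\cE$ is locally free, $(z^{a_i},t^v)\cO_X=\cO_X(-G_i)$ for an effective exceptional divisor $G_i$. The part of $Z$ lying over $(x,0)$ is $-\sum G_i$. The number $-G_i^2$ is the multiplicity $va_i$ of the ideal $(z^{a_i},t^v)$. Moreover $G_i\cdot G_j\leq0$, because $\cO_X(-G_j)$ is generated by its sections near $\pi^{-1}(x,0)$. Hence $(\sum G_i)^2\leq-v\sum a_i$. Summing over $x$ gives the claim.
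\end{proof}

\section{Bundles of Slope at least $2g$}

In this section $g\geq1$ and $V=H^0(E)$. Recall that a semistable bundle of slope $\mu\geq 2g$ is globally generated and has no $H^1$. If $\mu>2g$, then $H^1(E(-x-y))=0$ for all $x,y\in C$, so $\phi$ is an embedding.

The first assertion of the next lemma is contained in Butler's theorem on kernel bundles \cite{But}. We give the short proof, because we need the case of equality.

\begin{lemma}\label{linear}
Let $E$ be semistable with $\mu\geq2g$. Then $(E,V)$ is linearly semistable. If $\mu>2g$ and $\tau(W)=0$, then there is a subbundle $F\subseteq E$, zero or of slope $\mu$, such that
$$H^0(F)\subseteq W,\qquad \dim W=h^0(F)+a,\qquad \rk E_W=\rk F+a$$
for some $a\geq0$. In particular, $(E,V)$ is linearly stable if $E$ is stable and $\mu>2g$.
\end{lemma}

\begin{proof}
We have $1/\lambda=1-g/\mu\geq1/2$. Let $G$ be a Harder--Narasimhan factor of $E_W$, so that $0\leq\mu(G)\leq\mu$. We claim that
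$$h^0(G)-\rk G\leq\frac{\deg G}{\lambda}.$$
For $\mu(G)\leq2g$ this follows from \eqref{clifford}. For $\mu(G)>2g$ the left hand side equals $(1-g/\mu(G))\deg G$, and the claim holds again. Adding over the factors, we get
$$\dim W-\rk E_W\leq h^0(E_W)-\rk E_W\leq\sum_G\big(h^0(G)-\rk G\big)\leq\frac{\deg E_W}{\lambda},$$
that is, $\tau(W)\geq0$.

If $\mu>2g$, equality forces $W=H^0(E_W)$, and every factor has slope $\mu$ or $0$. A factor of slope $0$ must then satisfy $h^0(G)=\rk G$. We take for $F$ the factor of slope $\mu$ if there is one, and $F=0$ otherwise. It is saturated in $E$ by semistability.
\end{proof}

\begin{proposition}\label{equality}
Let $E$ be semistable with $\mu>2g$. A weighted flag satisfies $\wt(\Gamma_E)=0$ if and only if each of its steps has the form $H^0(F)$, with $F\subset E$ a subbundle of slope $\mu$. In this case $\cY\cong C\times\PP^1$, the bundle $\cO_{\cY}(1)$ is the pullback of $\det E$, and $\cY_0=\Gamma_{\gr E}$, where $\gr E$ is the graded bundle of the filtration by these subbundles.
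\end{proposition}

\begin{proof}
Suppose that $\wt(\Gamma_E)=0$. By \eqref{zero}, every step is as in Lemma \ref{linear}. Let $W$ be the largest step, with associated $F$ and $a$, and put $n':=n-\rk F$. Then $n'\geq1$ and $a\leq n'$.

We claim that a general hyperplane of $V$ containing $W$ generates $E$. Since $h^0(F)=v\rk F/n$ and $v>2n$, these hyperplanes form a projective space of dimension
$$\frac{n'v}{n}-a-1\ \geq\ 2n'-a .$$
Those which fail to generate $E$ at $x$ are given by linear forms on the fibre of $E/E_W$ at $x$. This fibre has dimension $n'-a$ for general $x$, and dimension at most $n'$ for all $x$. So the hyperplanes which fail to generate $E$ somewhere form a set of dimension at most $\max(n'-a,\,n'-1)<2n'-a$. This proves the claim.

The weight depends only on the steps and on the $b_i$, so we may assume that $V_{v-1}$ generates $E$. By \eqref{zero} and Lemma \ref{positivity}(iii), we have $Z^2=-m\,Z\cdot Z_v\geq0$. Hence $Z=0$ and $b_J=0$. On the other hand, a step with invariant $a$ has $\theta=dam/v\geq0$. By \eqref{bJ}, every step has $a=0$, as required.

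Conversely, suppose that the steps are $H^0(F_1)\subset\dots\subset H^0(F_{h-1})$, with all $F_i$ of slope $\mu$. Put $F_h:=E$, and let $c_1>\dots>c_h$ be the distinct weights. The Rees module $\sum_i t^{-c_i}F_i[t]$, glued to the pullback of $E$ away from $t=0$, is a vector bundle on $C\times\PP^1$ with central fibre $\gr E$. It is a quotient of the pullback of $\cV$, since the $F_i$ are globally generated. Its determinant is the pullback of $\det E$, because
$$\sum_i c_i\rk(F_i/F_{i-1})=\frac nv\sum_j b_j=0.$$
The bundle $\gr E$ is semistable of slope $\mu$, and the fibre of $\cV$ at $0$ is $H^0(\gr E)$. So the induced morphism $C\times\PP^1\to\PP(\wedge^n\cV)$ is an embedding on every fibre, and hence a closed embedding. All the assertions follow.
\end{proof}

\begin{theorem}\label{complete}
Let $E$ be globally generated with $\mu\geq2g$. Then $\Gamma_E$ is Chow semistable if and only if $E$ is semistable. If $\mu>2g$, the same equivalence holds for stability and for polystability.
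\end{theorem}

\begin{proof}
If $E$ is semistable, then $\Gamma_E$ is Chow semistable by Lemma \ref{linear} and Theorem \ref{main}. If $E$ is stable and $\mu>2g$, then $\Gamma_E$ is Chow stable by Proposition \ref{equality}.

Conversely, let $\Gamma_E$ be Chow semistable. Theorem \ref{numerical}(ii), applied to $W=H^0(F)$, gives
\begin{equation}\label{sections}
h^0(F)\leq\frac{\rk F}{n}\,v
\end{equation}
for every subbundle $F\subseteq E$. If $\Gamma_E$ is Chow stable, the inequality is strict for $0\neq F\neq E$.

Suppose that $H^1(E)\neq0$. The kernel $F$ of a non-zero map $E\to K_C$ has rank $n-1$ and $h^0(F)\geq v-g$. Then \eqref{sections} gives $v\leq ng$, whereas $v\geq\chi(E)\geq n(g+1)$. Hence $v=\chi(E)$. Now \eqref{sections} yields $\chi(F)/\rk F\leq\chi(E)/n$ for all $F\neq 0$. Thus $E$ is semistable, and it is stable if $\Gamma_E$ is Chow stable.

Finally, let $E$ be semistable with $\mu>2g$. If $E$ is polystable, then $\gr E\cong E$ in Proposition \ref{equality}, so $\Gamma_E$ is Chow polystable by Proposition \ref{HM}. If $\Gamma_E$ is Chow polystable and $E$ is not stable, apply the same two propositions to a Jordan--H\"older filtration of $E$. The embedded curves $\Gamma_E$ and $\Gamma_{\gr E}$ are then translates of each other. So $E$ is the pullback of $\gr E$ under an automorphism of $C$, and it is polystable.
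\end{proof}

Assume now that $\phi$ is an embedding. For large $\ell$, the \emph{$\ell$-th Hilbert point} of $\phi(C)$ is the quotient
$$\Sym^\ell(\wedge^nV)\longrightarrow H^0\big((\det E)^{\otimes\ell}\big).$$
We regard it as a point of a Grassmannian, with the Pl\"ucker linearization of the action of $\SL(V)$.

\begin{theorem}\label{hilbert}
Suppose that $\mu>2g$ and that $\phi$ is an embedding. For all sufficiently large $\ell$, the $\ell$-th Hilbert point of $\phi(C)$ is (semi)stable if and only if $E$ is (semi)stable.
\end{theorem}

\begin{proof}
Given a weighted flag, the Hilbert--Mumford index $\wt_\ell$ of the Hilbert point is the degree of the quotient bundle of $\Sym^\ell(\wedge^n\cV)$ which extends the constant quotient above. Equivalently, it is the largest total weight of a basis of $H^0((\det E)^{\otimes\ell})$ consisting of monomials in the Pl\"ucker coordinates.

Choose $\ell_0$ such that every subscheme of $\PP(\wedge^nV)$ with the Hilbert polynomial of $\phi(C)$ is $\ell_0$-regular. For $\ell\geq\ell_0$ the quotient bundle is the direct image of $\cO_{\cY}(\ell)$ on $\PP^1$, and the higher direct image vanishes. So
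$$\wt_\ell=\chi(\cO_{\cY}(\ell))-(d\ell+1-g).$$
This is a polynomial in $\ell$ of degree at most two, in which $\ell^2$ has coefficient $\frac12\wt(\Gamma_E)$. In particular, $\wt(\Gamma_E)$ and all the $\wt_\ell$ with $\ell\geq\ell_0$ are linear combinations of $\wt_{\ell_0}$, $\wt_{\ell_0+1}$ and $\wt_{\ell_0+2}$, with coefficients independent of the flag.

For any basis of $V$, each of these three functions of $b=(b_1,\dots,b_v)$ is a maximum of integral linear forms, taken from a finite set independent of the basis. We can therefore subdivide the cone $\{b_1\geq\dots\geq b_v,\ \sum b_i=0\}$ into finitely many rational polyhedral cones on which all the functions above are linear, whatever the basis. Let $R$ be a finite set of non-zero integral generators of these cones. Both Chow and Hilbert (semi)stability can be tested on the flags with $b\in R$.

These flags give only finitely many polynomials $\ell\mapsto\wt_\ell$. Hence, for all large $\ell$ and all such flags, $\wt_\ell$ has the sign of $\wt(\Gamma_E)$ whenever the latter is non-zero. If $E$ is not semistable, Theorem \ref{complete} now shows that the Hilbert point is unstable. If $E$ is semistable and $\wt(\Gamma_E)=0$, then the direct image of $\cO_{\cY}(\ell)$ is trivial by Proposition \ref{equality}, so $\wt_\ell=0$. Thus for semistable $E$ the two indices have the same sign on every flag with $b\in R$, and we conclude by Theorem \ref{complete}.
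\end{proof}

\section{Examples}

In the first three examples $C$ is hyperelliptic, and $P$ denotes its $g^1_2$.

\begin{example}\label{ex1}
The line bundle $P^{\otimes g}$ has degree $2g$ and is stable. Its cycle is twice a rational normal curve, which has infinite stabilizer and so is not Chow stable. Hence the strict inequality in Theorem \ref{introC}(ii) is needed.
\end{example}

\begin{example}\label{ex2}
Let $g\geq3$ and $a:=g-2$. Choose a divisor $x+\bar x\in|P|$ with $x\neq\bar x$, and put $L:=P^{\otimes a}(3x)$. Then $\deg L=2g-1$ and $h^0(L)=g$. A base point $y$ of $L$ would give $3x\in|P(y)|=|P|+y$, which is impossible. So $L$ is globally generated.

Let $\zeta$ be the section of $\cO_C(x)$ vanishing at $x$, and let $u,u'$ be a basis of $H^0(P)$ with $u(x)=0$. In \eqref{mumford}, give $\zeta^3u^{a-j}u'^{\,j}$ the weight $\rho=j$ for $0\leq j\leq a$, and give the remaining basis vector of $H^0(L)$ the weight $a+3$. The ideal $\cI$ has finite colength. It has order at least $a+3$ at $(x,0)$ and at least $a$ at $(\bar x,0)$. Hence the index is at most
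$$\frac{(2a+3)(a^2+3a+6)}{a+2}-(a+3)^2-a^2=-\frac{a^2}{a+2}<0,$$
and $\Gamma_L$ is Chow unstable. Passing from $L$ to $L^{\oplus n}$, with the direct sum of the flags, multiplies $H^2$ by $n^2$. So in every rank there is a globally generated semistable bundle $E$ of slope $2g-1$ with $\Gamma_E$ Chow unstable.
\end{example}

\begin{example}\label{ex3}
Let $n\geq2$, and take $L$ as in Example \ref{ex2} with $g=n+1$. Put $V:=H^0(L)^*$, and define $E$ by
$$0\longrightarrow L^{-1}\longrightarrow V\otimes\cO_C\longrightarrow E\longrightarrow0 .$$
Then $(E,V)$ is generated and has rank $n$. For every proper subspace $W\subset V$ we have $L^{-1}\cap(W\otimes\cO_C)=0$, so $E_W$ is trivial. Thus $(E,V)$ is linearly stable. However, $\Gr(V,n)=\PP(H^0(L))$, and under this identification $\Gamma_{E,V}=\Gamma_L$, which is Chow unstable.
\end{example}

\begin{example}
Theorem \ref{main} also applies to special bundles. Let $\Bbbk=\mathbb C$, let $C$ be non-hyperelliptic of genus $g\ge4$, and let $E$ compute $\Cliff_2(C)$. This means that $E$ minimizes $\mu(E)-h^0(E)+2$ among the semistable rank two bundles with $h^0\geq4$ and slope at most $g-1$. Such a bundle is globally generated by Lange--Newstead \cite{LN}, and $(E,H^0(E))$ is linearly semistable by Bajravani--Ortega \cite[Theorem 1.1]{BO}. Therefore both the curve in $\Gr(H^0(E),2)$ and the ruled surface in $\PP(H^0(E))$ are Chow semistable.
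\end{example}

\begin{remark}
We do not know whether Theorem \ref{introC}(i) holds for slopes strictly between $2g-1$ and $2g$. Our results concern maps from smooth curves, and they do not describe the Chow semistable degenerations of $\Gamma_E$.
\end{remark}

\end{document}
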